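# A short proof of the Lopatin–Reimers theorem on separating multisymmetric polynomials, with the optimal bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopatin and Reimers proved that multisymmetric polynomials in $m$ sets of $n$ variables have a separating set whose members each involve at most $\lfloor n/2\rfloor+1$ of these sets. We give a short, self-contained proof. In a smallest counterexample, any one entry of a row can be changed to give another row, and this produces too many rows. The argument lowers the bound to $\lfloor\log_2 n\rfloor+1$, which is optimal over every field.

## 1. Statement and previous work

Let $K$ be any field and $n\ge1$. Identify $(K^n)^m$ with the set of $n\times m$ matrices over $K$, on which the symmetric group $\mathcal S_n$ acts by permuting rows. Let $x=(x_{ij})$ be an $n\times m$ matrix of variables, and let
$$A_m=K[x_{ij}]^{\mathcal S_n}$$
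be the ring of multisymmetric polynomials. A subset $S\subseteq A_m$ is *separating* if any two matrices distinguished by an element of $A_m$ are distinguished by an element of $S$.

For a matrix $p$ and a set $J\subseteq[m]=\{1,\dots,m\}$, let $p_J$ be the submatrix formed by the columns in $J$, in their original order. For $k\le m$, the *expansion* of $S\subseteq A_k$ is
$$S^{[m]}=\{\,f(x_J) : f\in S,\ J\subseteq[m],\ |J|=k\,\}\subseteq A_m .$$

**Theorem 1.** *Suppose that $n<2^k$. If $S\subseteq A_k$ is separating, then $S^{[m]}$ is separating for every $m\ge k$.*

The main theorem of Lopatin and Reimers [LR, Theorem 1] has the same conclusion under the hypothesis $k\ge\lfloor n/2\rfloor+1$. That hypothesis gives $n<2k\le2^k$, so Theorem 1 contains their theorem in full.

### Previous results

Let $\sigma(n)$ be the least $k\geq 1$ for which the conclusion of Theorem 1 holds.

- General results of Domokos [D] and Domokos–Szabó [DS] give $\sigma(n)\le n+1$.
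- Lopatin and Reimers [LR] proved $\sigma(n)\le\lfloor n/2\rfloor+1$ over every field. Their proof is a double induction with a case distinction. It rests on seven lemmas about set partitions, stabilizers and restriction of invariants.
- Kemper, Lopatin and Reimers [KLR, Corollary 4.12] proved $\sigma(n)=\lfloor\log_2n\rfloor+1$ for $K=\mathbb F_2$. They use explicit orbit representatives and solve a linear system for the multiplicities of the $2^m$ possible rows. This result and the preceding one are the bounds quoted in [LM, §4].

The underlying combinatorial statement, Lemma 2 below, is known in another language. Kahle's degree bound for Markov moves [Ka, Theorem 1] implies that two different contingency tables with the same $k$-way marginals have total at least $2^k$, and this gives the lemma. His proof treats binary tables using a basis of characters and an induction on the coefficients, and then reduces larger alphabets to the binary case. Kubo [Ku, §4] recently proved the case $k=2$ of the lemma by case analysis.

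Related bounds are classical for null designs [FP], for Latin trades [P, §1], and for the arity of symmetric groups acting on subsets [CMS]. A standard way to prove such bounds is to form the signed difference of multiplicities, slice it along a suitable coordinate, and induct on the order of the vanishing marginals.

### What is new

The contribution is a direct proof of Theorem 1, given in full in Section 2. It uses one minimal counterexample and one count, and it treats all fields at once. It needs no partitions, stabilizers, signed multiplicities, linear algebra or case distinctions, and it relies on none of the results above.

The count is the familiar one for trades. A similar passage from row to row, one coordinate at a time, appears for binary tables in [Ka, §4].

Section 3 shows that $\sigma(n)=\lfloor\log_2n\rfloor+1$ over every field. To my knowledge this formula has been stated only for $\mathbb F_2$, although the upper bound can also be deduced from Kahle's theorem. Section 3 also extends the main step of [LR, Theorem 2(c)] from $n=4$ to all powers of two, in every characteristic.

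## 2. The proof

Write $p\sim q$ if the matrices $p$ and $q$ have the same multiset of rows, that is, if they lie in the same orbit. In the lemma we allow matrices with no rows.

**Lemma 2.** *Let $p,q$ be $n\times m$ matrices with $n<2^k$ and $m\ge k$. If $p_J\sim q_J$ for every set $J$ of $k$ columns, then $p\sim q$.*

*Proof.* Fix $k$ and take a counterexample with $n+m$ minimal. Clearly $n\ge1$ and $m>k$. Minimality gives two facts.

**(a)** *The matrices $p$ and $q$ have no row in common.* Otherwise, deleting one copy of that row from each would leave a smaller counterexample.

**(b)** *For each $j$, deleting column $j$ from $p$ and $q$ makes them equivalent.* Otherwise, this deletion would leave a smaller counterexample.

Let $R$ be the set of rows occurring in $p$ or $q$. Take a row of either matrix and a column $j$. By (b), the other matrix has a row that agrees with it outside column $j$. By (a), these two rows differ in column $j$. So we can change the $j$-th entry of any element of $R$, and no other entry, without leaving $R$.

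Fix $r\in R$. Given $I\subseteq[m]$, start at $r$ and make such a change once for each $j\in I$. We reach an element of $R$ that differs from $r$ exactly in the columns in $I$. Different sets $I$ therefore give different elements, so
$$2n\ \ge\ |R|\ \ge\ 2^m\ \ge\ 2^{k+1}.$$
This contradicts $n<2^k$. ∎

*Proof of Theorem 1.* We use the classical fact that, for $n\times l$ matrices $p$ and $q$,
$$p\sim q\quad\Longleftrightarrow\quad f(p)=f(q)\ \text{ for all } f\in A_l. \tag{1}$$
The forward implication is clear. For the converse, the coefficients of
$$\prod_{i=1}^n\bigl(T-x_{i1}U_1-\dots-x_{il}U_l\bigr),$$
as a polynomial in new variables $T,U_1,\dots,U_l$, lie in $A_l$. Their values at $p$ determine the multiset of roots $p_{i1}U_1+\dots+p_{il}U_l$ in the field $K(U_1,\dots,U_l)$, and hence the multiset of rows of $p$.

Now let $p,q$ be $n\times m$ matrices not distinguished by $S^{[m]}$. For each set $J$ of $k$ columns, $p_J$ and $q_J$ are not distinguished by $S$. Since $S$ is separating, (1) gives $p_J\sim q_J$. By Lemma 2, $p\sim q$, so no element of $A_m$ distinguishes $p$ from $q$. ∎

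## 3. Two complements

Neither result in this section is needed for Theorem 1. The first uses the standard example of the even and odd vertices of a cube; compare [Ka], [KLR] and [Ku].

**Proposition 3.** *If $n\ge2^k$ and $m>k\ge1$, then $S^{[m]}$ is not separating for any $S\subseteq A_k$. Hence $\sigma(n)=\lfloor\log_2n\rfloor+1$ over every field.*

*Proof.* Let the rows of $p$ be the $2^k$ vectors in $\{0,1\}^{k+1}$ with an even number of ones. Let the rows of $q$ be those with an odd number of ones. Append zero rows and zero columns to make both matrices $n\times m$. Only $q$ has the row $(1,0,\dots,0)$, so by (1) some invariant distinguishes $p$ from $q$.

Any set $J$ of $k$ columns omits some $j\le k+1$. Exchanging $0$ and $1$ in position $j$ is a bijection from the even vectors to the odd vectors, and it leaves the columns in $J$ unchanged. Thus $p_J\sim q_J$ for every such $J$, and $S^{[m]}$ does not distinguish $p$ from $q$. Together with Theorem 1, this gives the value of $\sigma(n)$. ∎

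At the threshold $n=2^k$, the same count shows that one extra invariant repairs the failure.

**Proposition 4.** *Let $n=2^k$ with $k\ge1$, let $S\subseteq A_k$ be separating, and put*
$$t=\sum_{i=1}^n x_{i1}x_{i2}\cdots x_{i,k+1}.$$
*Then $S^{[k+1]}\cup\{t\}\subseteq A_{k+1}$ is separating, and so are all its expansions.*

*Proof.* Let $p\not\sim q$ be $n\times(k+1)$ matrices not distinguished by $S^{[k+1]}$. As in the proof of Theorem 1, $p_J\sim q_J$ whenever $|J|=k$, so (b) holds. Property (a) holds too, because deleting a common row would give a counterexample to Lemma 2.

Fix a row $r$ of $p$. The construction in Lemma 2 gives, for each $I\subseteq[k+1]$, a row of $p$ or $q$ differing from $r$ exactly in the columns in $I$. These $2^{k+1}=2n$ distinct rows account for all the rows of $p$ and $q$. So exactly one of the $2n$ rows differs from $r$ in every column, and the invariant
$$g=\sum_{i=1}^n\prod_{j=1}^{k+1}(x_{ij}-r_j)$$
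is nonzero at exactly one of $p$ and $q$.

The difference $g-t$ is a linear combination of the invariants $\sum_i\prod_{j\in J}x_{ij}$ with $J\subsetneq[k+1]$. By (b), each of these takes the same value at $p$ and $q$. Hence $t(p)\ne t(q)$, which proves the first assertion. The second follows from Theorem 1, since $n<2^{k+1}$. ∎

For $n=4$, this replaces the case analysis in [LR, Theorem 2(c)] that passes from a separating set for two sets of variables to one for three.
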